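\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Optimal prediction of Markov chains under any loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Markov chain on $k$ states is observed for $n$ steps, and the law of the next state is to be predicted. No mixing condition is imposed. Optimal rates for this problem have been obtained in Kullback--Leibler divergence, by an argument from universal compression that is tied to that loss. We show that for every loss the minimax risk lies, up to universal constants, between the risks of two problems with independent data, on $k/2$ and $k$ letters, whose sample size is uniformly distributed up to $n/k$. For total variation the resulting rate is $k/\sqrt n$, with no logarithm. We also prove that the $\chi^2$ loss of the plain add-one estimator exceeds $\lambda$ with probability $O(\frac{k^2}{n\lambda})$. Consequently this estimator is minimax rate-optimal in Kullback--Leibler, Hellinger and total variation loss simultaneously. These results answer three questions of Han, Jana and Wu, and hold for chains of any fixed order. For arbitrary stationary processes we give a polynomial-time predictor that competes in total variation with every context tree, again with no logarithm. Finally, the total variation risk of renewal processes is $\Theta(\sqrt{\log n/n})$, and the root-$n$ rate is impossible for hidden Markov models with two states.
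\end{abstract}

\tableofcontents

\section{Introduction}

Most of the theory of distribution learning concerns independent and identically distributed (iid) samples. Text and other sequential data are dependent, and the usual remedy is to assume that the process forgets its past quickly. Han, Jana and Wu \cite{HJW23} found that next-symbol prediction needs no such assumption when the error is measured in Kullback--Leibler (KL) divergence. Their proof rests on the chain rule for that divergence. This paper gives an explanation of the phenomenon that does not depend on the loss.

Let $X_1,X_2,\dots$ be a stationary Markov chain of order $m\ge1$ on $[k]=\{1,\dots,k\}$, with unknown transition matrix $M$. Write $Z_t=(X_{t-m+1},\dots,X_t)$ for the context at time $t$. A \emph{loss} is a function $\ell(P,q)\in[0,\infty]$ of a distribution $P$ on $[k]$ and a decision $q$. We assume only that $q$ ranges over a compact metric space and that $\ell(P,\cdot)$ is lower semicontinuous. This covers $f$-divergences, norms, the regret of guessing the next symbol, and the indicator that any of these exceeds a threshold. The minimax prediction risk is
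\[
\Risk^\ell_{k,n,m}=\inf_{\hat q}\ \sup\ \E\,\ell\big(M(\cdot|Z_n),\hat q(X^n)\big),
\]
where the supremum is over all stationary chains of order $m$, and $\hat q$ may be randomized.

For first-order chains and KL loss, this risk is $\Theta(\frac{\log\log n}n)$ when $k=2$ \cite{FOPS16}, and $\Theta(\frac{k^2}n\log\frac n{k^2})$ when $3\le k\le\sqrt n/C$ \cite{HJW23}. The latter rate is attained by averaging add-one estimators over all suffixes of the data. Three of the questions raised in \cite{HJW23} are the following. What are the rates for other losses in the absence of a spectral gap? Is the ordinary add-one estimator optimal? Is the KL risk of order $\log\frac{k^2}n$ when $k\gg\sqrt n$?

Our answer to the first question is a comparison with independent data. For $B\subseteq[k]$ and $J\ge1$ define
\begin{equation}\label{eq:avg}
\Avg^\ell_B(J)=\inf_{\hat q_0,\dots,\hat q_{J-1}}\ \sup_{P:\,P(B)=1}\ \frac1J\sum_{j=0}^{J-1}\E\,\ell\big(P,\hat q_j(W^j)\big),\qquad W_1,W_2,\dots\overset{\rm iid}{\sim}P.
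\end{equation}
This is the minimax risk for iid data when the sample size is uniform on $\{0,\dots,J-1\}$. For KL loss it equals the iid redundancy divided by $J$.

\begin{theorem}[Optimal risk for any loss]\label{thm:main}
Let $\ell$ be any loss, and suppose that $J=\lfloor(n-m+1)/k^m\rfloor\ge1$. Then
\[
\Risk^\ell_{k,n,m}\le2\,\Avg^\ell_{[k]}(J).
\]
If $k\ge4$, then for every nonempty $B\subset[k]$ with $|B|\le k/2$,
\[
\Risk^\ell_{k,n,m}\ge\frac{1}{8e(m+2)4^m}\,\Avg^\ell_B(J).
\]
\end{theorem}

Thus the cost of arbitrary memory is that the number of samples per context is averaged over its whole range. The average has no effect on the order of an iid rate $j^{-\gamma}$ with $\gamma<1$. The logarithm found in \cite{HJW23} is the borderline case $\gamma=1$. For the standard losses, halving the alphabet changes only constants, so the two bounds match.

\begin{corollary}\label{cor:rates}
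Let $k\ge4$, $n\ge2k^m$ and $x=k^{m+1}/n$. Up to factors depending only on $m$, the minimax risk is as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Loss & Risk\\ \hline
Total variation $\TV$ & $\min\{1,\sqrt x\}$\\
Squared Hellinger distance $H^2$ & $x\log(1+1/x)$\\
KL divergence $D$ & $x\log(1+1/x)+\log(1+x)$\\
$\chi^2$-divergence & $x\log(e+1/x)$\\
Squared Euclidean distance & $\frac{k^m}n\log\frac{n}{k^m}$\\
$\ind{\TV>\epsilon}$, for $0<\epsilon\le1/100$ & $\min\{1,x/\epsilon^2\}$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

For $m=1$, the third row contains the rate of \cite{HJW23} and confirms the conjectured rate for large state spaces. The last row determines the sample size needed to reach accuracy $\epsilon$ with probability $1-\delta$. For $\delta$ below a small constant it is $\Theta(\frac{k^2}{\epsilon^2\delta})$. The dependence on $1/\delta$ is therefore linear, whereas for iid data it is logarithmic.

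The estimator behind Theorem~\ref{thm:main} depends on the loss and discards part of the data. The next theorem shows that the textbook estimator is enough. Let $N_{uy}$ count the occurrences in $X^n$ of the context $u$ followed by $y$, let $N_u=\sum_yN_{uy}$, and for $\alpha>0$ put
\[
\widehat M^{+\alpha}(y|u)=\frac{N_{uy}+\alpha}{N_u+\alpha k}.
\]

\begin{theorem}[Optimality of additive smoothing]\label{thm:add}
For every $\alpha>0$ there is a constant $C_\alpha$ such that, for all $k\ge2$ and $n\ge m\ge1$, every stationary chain of order $m$ satisfies
\begin{equation}\label{eq:weak}
\PP\Big[\chi^2\big(M(\cdot|Z_n)\,\big\|\,\widehat M^{+\alpha}(\cdot|Z_n)\big)>\lambda\Big]\le\frac{C_\alpha k^{m+1}}{(n-m+1)\lambda}\qquad\text{for all }\lambda>0.
\end{equation}
In particular, $\widehat M^{+\alpha}$ attains the first three rates and the last rate of Corollary~\ref{cor:rates} simultaneously.
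\end{theorem}

\begin{remark}
Inequality \eqref{eq:weak} is what Markov's inequality would give if the expected loss had the parametric order $k^{m+1}/n$. The expected loss is larger only because the tail $1/\lambda$ is not integrable. The square root of the loss is integrable at this scale, which is why total variation has no logarithm.
\end{remark}

We next drop the Markov assumption. A \emph{context tree} $S$ is a finite set of strings over $[k]$ such that every left-infinite sequence has exactly one suffix in $S$. For a stationary process $(X_t)_{t\in\mathbb Z}$, let
\[
\Delta(S)=\inf_{(\theta_u)_{u\in S}}\E\,\TV\big(P_{X_1|X_{-\infty}^0},\,\theta_{S(X_{-\infty}^0)}\big),
\]
where each $\theta_u$ is a distribution on $[k]$ and $S(\cdot)$ denotes the suffix that lies in $S$.

\begin{theorem}[Arbitrary stationary processes]\label{thm:adapt}
There are a universal constant $C$ and a predictor $Q=Q(X^n)$, computable with $\mathrm{poly}(n,k)$ arithmetic operations, such that every stationary process on $[k]$ satisfies
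\[
\E\,\TV(P_{X_{n+1}|X^n},Q)\le\inf_S\Big\{6\,\Delta(S)+C\sqrt{k|S|/n}\Big\}.
\]
\end{theorem}

Taking $S=[k]^m$ gives the optimal total variation rate for every fixed order $m$, without knowledge of $m$. Our last result treats the two models with infinite memory studied in \cite{HJiW24}. Their KL risks are $\Theta(1/\sqrt n)$ for renewal processes and $O(\frac{\log n}n)$ for hidden Markov models of fixed size.

\begin{theorem}[Infinite memory]\label{thm:inf}
Consider estimating $P_{X_{n+1}|X^n}$ in total variation, for $n$ larger than a universal constant.
\begin{enumerate}
\item[(i)] Over stationary renewal processes the minimax risk is $\Theta(\sqrt{\log n/n})$, and it is attained by the empirical hazard rate.
\item[(ii)] Over stationary hidden Markov models with two hidden states and binary observations, the minimax risk is $\Omega(\sqrt{\log\log n/n})$.
\end{enumerate}
\end{theorem}

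In part (i), Pinsker's inequality gives only $n^{-1/4}$. Part (ii) shows that the root-$n$ rate, which survives arbitrarily slow mixing, is lost as soon as the state is hidden.

\subsection{Proof techniques}

We read the trajectory backwards from the present. Given that the current state is $i$, the earlier excursions from $i$ are iid, and Kac's formula bounds their mean length by $1/\pi_i$. The difficulty is that the number of excursions that fit into the data is correlated with their content. Concentration inequalities control this number only under a mixing condition.

We avoid concentration. A shortage of visits to $i$ forces a few excursions to have total length at least $n$. Bounding this event by a first moment produces a factor $1/(n\pi_i)$, which cancels the probability $\pi_i$ of being at $i$. The price is that exactly one excursion becomes size-biased. Hence an iid guarantee transfers to the chain provided that it tolerates one outlier and is uniform over a dyadic range of sample sizes. This gives Theorem~\ref{thm:add}. If the window length is randomized, the size-biased excursion is the first one outside the window. The outlier then disappears, and every iid estimator transfers. This gives the upper bound in Theorem~\ref{thm:main}.

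For the lower bound we place many independent copies of a least favorable iid problem in the rows of one chain, and arrange that the times at which they are sampled carry no information. For Theorem~\ref{thm:adapt} we combine the forecasts of all context trees by a weighted median, in place of the weighted mean used in compression.

\subsection{Related work}

The prediction problem was introduced in \cite{FOPS16}. Other $f$-divergences were considered in \cite{HOP18}, with upper bounds that depend on mixing, as explained in \cite{HJW23}. The closest work is \cite{HJW23}, from which we take two ideas: averaging over the window length, and delaying the informative part of a chain by a lazy state. The compression method was extended to hidden Markov and renewal processes in \cite{HJiW24}, where the empirical hazard rate is suggested as a predictor but not analyzed. A polynomial-time renewal predictor with optimal KL risk was given in \cite{CM26}. Recent results on other aspects of next-token prediction \cite{KZS26,NMP26} are stated in terms of the mixing time. For iid rates under various losses see \cite{KOPS15}.

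The excursion decomposition and the return-time formula are classical \cite{Kac47,Bil61}. Forecasting from earlier recurrences of the current pattern is a standard method for proving consistency \cite{MYA97}. Finite-sample bounds for predictors with short memory appear in \cite{SKLV18}, and oracle inequalities for context trees, with logarithmic factors, appear in \cite{BO17}.

The algorithm of Theorem~\ref{thm:adapt} uses the prior and recursion of context-tree weighting \cite{WST95} and the product update of \cite{CMS07}, with a mixture of learning rates as in \cite{KvE15}. Choosing the forecast so that a potential cannot increase is the principle of defensive forecasting \cite{VTS05}. The sign tests we use go back to \cite{Yat85}.

\subsection{Notation and preliminaries}

We write $W^j=(W_1,\dots,W_j)$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants unless stated otherwise. We use $\TV(P,Q)=\frac12\|P-Q\|_1$, $H^2(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$ and $\chi^2(P\|Q)=\sum_y(P(y)-Q(y))^2/Q(y)$, together with the standard inequalities
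\begin{equation}\label{eq:div}
\TV^2\le H^2\le D\le\log(1+\chi^2)\le\chi^2.
\end{equation}
Stationary processes are extended to all integer times.

\subsection{Organization}

Section~\ref{sec:two} proves two comparison inequalities and the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:add} proves Theorem~\ref{thm:add}. Section~\ref{sec:lower} contains the lower bound and Corollary~\ref{cor:rates}. Theorems~\ref{thm:adapt} and~\ref{thm:inf} are proved in Section~\ref{sec:beyond}, and Section~\ref{sec:disc} lists what remains open.

\section{Two comparison inequalities}\label{sec:two}

\subsection{The past as seen from the current state}

Let $(Z_t,Y_t)$ be stationary, with $Z_t$ in a countable set and $Y_t$ in a finite set. We call it a \emph{chain with outputs} if, given $(Z_s,Y_s)_{s<t}$ and $Z_t=i$, the law of $(Y_t,Z_{t+1})$ depends only on $i$. Let $\pi_i=\PP[Z_t=i]$, and let $P_i$ be the law of $Y_t$ given $Z_t=i$. A Markov chain of order $m$ is an example, with $Z_t$ the context and $Y_t=X_{t+1}$. Irreducibility is not assumed.

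Let $n=t_0>t_1>t_2>\cdots$ be the times, up to $n$, at which the state equals $Z_n$. By Poincar\'e's recurrence theorem there are almost surely infinitely many. Define
\[
W_j=Y_{t_j},\qquad L_j=t_{j-1}-t_j,\qquad N(\nu)=\#\{j\ge1:L_1+\dots+L_j<\nu\}.
\]
An observer of the last $\nu$ states, and of the outputs between them, sees $W_1,\dots,W_{N(\nu)}$.

\begin{lemma}\label{lem:compare}
Fix $i$ with $\pi_i>0$. Given $Z_n=i$, the pairs $(W_j,L_j)$ are iid with $W_j\sim P_i$, and their mean length $\bar L_i=\E[L_1|Z_n=i]$ satisfies $\pi_i\bar L_i\le1$. Moreover, the following hold for every $\nu\ge1$ and every measurable $F\ge0$.
\begin{enumerate}
\item[(a)] If $U$ is uniform on $[\nu]$ and independent of the chain, then for all $j\ge0$,
\[
\E\big[\ind{Z_n=i,\,N(U)=j}F(W^j)\big]\le\frac1\nu\,\E_{P_i}F(W^j),
\]
where $\E_{P_i}$ refers to iid sampling from $P_i$.
\item[(b)] For all $J\ge1$,
\[
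\E\big[\ind{Z_n=i,\,N(\nu)<J}F(W_1,W_2,\dots)\big]\le\frac1\nu\sum_{r=1}^J\E^{(r)}F(W_1,W_2,\dots).
\]
Under $\E^{(r)}$ the $W_j$ are independent with law $P_i$, except that $W_r$ has the size-biased law $\tilde P_i(y)=\E[L_1\ind{W_1=y}|Z_n=i]/\bar L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start the chain at $i$, and let $\psi$ be the joint law of the first output and the return time to $i$. The return time is finite by recurrence, so the first marginal of $\psi$ is $P_i$. Consider the event that $Z_n=i$ and $(W_j,L_j)=(w_j,l_j)$ for $j\le J$. It says that the chain is at $i$ at the fixed time $n-\sum_jl_j$ and then makes $J$ excursions with the prescribed first outputs and lengths. By stationarity and the Markov property, its probability is $\pi_i\prod_j\psi(w_j,l_j)$. This proves the first claim.

By stationarity, $\pi_i\PP[L_1\ge l\,|Z_n=i]$ is the probability that the last visit to $i$ at or before time $0$ occurs at time $1-l$. These events are disjoint, so summing over $l\ge1$ gives $\pi_i\bar L_i\le1$.

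For (a), put $S_j=L_1+\dots+L_j$. We have $N(U)=j$ exactly when $S_j<U\le S_{j+1}$. Given the trajectory, this has probability at most $L_{j+1}/\nu$. Given $Z_n=i$, the length $L_{j+1}$ is independent of $W^j$. The left side of (a) is therefore at most $\pi_i\bar L_i\nu^{-1}\E_{P_i}F$.

For (b), we have $N(\nu)<J$ exactly when $S_J\ge\nu$, and $\ind{S_J\ge\nu}\le\nu^{-1}\sum_{r\le J}L_r$. Finally, $\E[L_rF|Z_n=i]=\bar L_i\,\E^{(r)}F$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

The data contain $\nu=n-m+1$ consecutive contexts. Fix iid estimators $\hat q_0,\dots,\hat q_{J-1}$, and let $v$ be their worst-case average risk as in \eqref{eq:avg}, with $B=[k]$. Draw $U$ uniformly from $[\nu]$. If $N(U)<J$, put $j=N(U)$. Otherwise draw $j$ uniformly from $\{0,\dots,J-1\}$. In both cases output $\hat q_j(W^j)$.

By Lemma~\ref{lem:compare}(a), the event $\{Z_n=i,\,N(U)<J\}$ contributes at most
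\[
\frac1\nu\sum_{j<J}\E_{P_i}\ell\big(P_i,\hat q_j(W^j)\big)\le\frac{Jv}\nu
\]
to the risk. On $\{Z_n=i,\,N(U)\ge J\}$, drop the condition $N(U)\ge J$. Since the $W_j$ are iid given $Z_n=i$, this event contributes at most $\pi_iv$. Summing over the $k^m$ contexts gives risk at most $(k^mJ/\nu+1)v\le2v$. \qed

\begin{remark}
If all rows of $M$ lie in a family $\mathcal P$, the same proof applies with the supremum in \eqref{eq:avg} restricted to $\mathcal P$. If the loss is convex in the decision, the randomization can be replaced by averaging.
\end{remark}

\section{Risk bounds for additive smoothing}\label{sec:add}

Constants in this section may depend on $\alpha$. We first prove an iid bound in the form required by Lemma~\ref{lem:compare}(b).

\begin{lemma}\label{lem:max}
Let $W_1,W_2,\dots$ be independent on $[k]$, and suppose that all but at most one of them have law $P$. Let $Q_j$ be the add-$\alpha$ estimator based on $W^j$. Then for every $J\ge1$,
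\[
\E\max_{J\le j\le2J}\chi^2(P\|Q_j)^2\lesssim(k/J)^2.
\]
\end{lemma}

\begin{proof}
Write $p_y=P(y)$, and let $K_y(j)$ count the letter $y$ in $W^j$. Then
\[
\chi^2(P\|Q_j)=\sum_y\frac{(K_y(j)-jp_y+\alpha-\alpha kp_y)^2}{(j+\alpha k)(K_y(j)+\alpha)}.
\]
Replace the exceptional variable by a fresh draw from $P$, and call the new counts $K'_y(j)$. They are binomial, and $|K'_y(j)-K_y(j)|\le1$. In particular $K_y(j)+\alpha\gtrsim K'_y(J)+1$ for $j\ge J$. With $R_y=\max_{j\le2J}|K'_y(j)-jp_y|$, we obtain
\[
\max_{J\le j\le2J}\chi^2(P\|Q_j)\lesssim\frac1{J+k}\sum_y\frac{R_y^2+1+k^2p_y^2}{K'_y(J)+1}.
\]
Doob's and Rosenthal's inequalities give $\|R_y^2\|_{L^4}\lesssim1+Jp_y$. For $K\sim\mathrm{Binom}(J,p)$, direct summation gives $\E\prod_{s=1}^4(K+s)^{-1}\le(Jp)^{-4}$. Hence $\|(K'_y(J)+1)^{-1}\|_{L^4}\lesssim(1+Jp_y)^{-1}$. By H\"older's and Minkowski's inequalities, the $L^2$ norm of the maximum is at most a constant times
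\[
\frac1{J+k}\sum_y\Big(1+\frac{k^2p_y}J\Big)=\frac kJ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $\nu=n-m+1$ and $N=N(\nu)$. The estimator $\widehat M^{+\alpha}(\cdot|Z_n)$ is $Q_N$, the add-$\alpha$ estimator based on $W^N$. Let $\xi$ be its $\chi^2$ loss, and fix a context $i$. Apply Lemma~\ref{lem:compare}(b), with $2J$ in place of $J$, to the indicator that $\max_{J\le j\le2J}\chi^2(P_i\|Q_j)>\lambda$. Together with Lemma~\ref{lem:max}, this gives
\[
\PP[Z_n=i,\ J\le N<2J,\ \xi>\lambda]\lesssim\frac J\nu\Big(\frac k{J\lambda}\Big)^2.
\]
Sum over $J=J_0,2J_0,4J_0,\dots$, where $J_0=\lceil k/\lambda\rceil$. The result is
\[
\PP[Z_n=i,\ N\ge J_0,\ \xi>\lambda]\lesssim\frac{k^2}{\nu J_0\lambda^2}\le\frac k{\nu\lambda}.
\]
If $\lambda<k$, then Lemma~\ref{lem:compare}(b) with $F=1$ gives $\PP[Z_n=i,N<J_0]\le J_0/\nu\le2k/(\nu\lambda)$. If $\lambda\ge k$, then $N<J_0$ means $N=0$. In that case the estimator is uniform and $\xi\le k-1<\lambda$. Summing over $i$ proves \eqref{eq:weak}.

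Now let $n\ge2k^m$, so that $\nu\ge n/2$ and $\PP[\xi>\lambda]\le\min\{1,y/\lambda\}$ with $y=2C_\alpha x$. By \eqref{eq:div}, $\PP[\TV>\epsilon]\le y/\epsilon^2$. Integrating over $\epsilon\in(0,1)$ gives $\E\,\TV\lesssim\min\{1,\sqrt x\}$. In the same way,
\begin{align*}
\E H^2&\le\int_0^2\min\{1,y/\lambda\}\,d\lambda\lesssim x\log(1+1/x),\\
\E D&\le\int_0^\infty\frac{\min\{1,y/\lambda\}}{1+\lambda}\,d\lambda=\log(1+y)+y\log(1+1/y).\qedhere
\end{align*}
\end{proof}

\section{Optimal rates for general losses}\label{sec:lower}

\subsection{Construction of the chain}

Enlarging $B$ can only increase \eqref{eq:avg}, so assume $|B|=\lfloor k/2\rfloor$. Choose one letter outside $B$, call it $\star$, and let $A$ consist of the remaining letters. Since $k\ge4$, we have $k/4\le|A|\le k/2$. Given distributions $(P_u)_{u\in A^m}$ on $B$, define a chain of order $m$ as follows.
\begin{itemize}
\item After $\star$, repeat $\star$ with probability $1-1/n$. Otherwise emit a uniform letter of $A$.
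\item After a letter of $B$, emit $\star$ with probability $1/n$. Otherwise emit a uniform letter of $A$.
\item If the context ends in a letter of $A$ but is not in $A^m$, emit a uniform letter of $A$.
\item If the context is $u\in A^m$, emit a letter drawn from $P_u$.
\end{itemize}
The chain passes through cycles. Each cycle consists of a uniformly random $u\in A^m$ followed by one sample from $P_u$. Occasionally the chain rests at $\star$.

Define the \emph{phase} of a context to be $\star$, $B$, or the number $1,\dots,m$ of trailing letters from $A$. The phases form an irreducible Markov chain whose transition matrix is doubly stochastic and does not depend on $(P_u)$. In stationarity, each phase therefore has probability $1/(m+2)$.

Put $T=\lfloor n/(m+1)\rfloor$. For $0\le s<T$, let $\mathcal E_s$ be the event that $X^n$ consists of a nonempty run of $\star$, then $s$ complete cycles, then $m$ letters of $A$. These events are disjoint and are determined by the phases. Their probabilities do not depend on $(P_u)$, and
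\begin{equation}\label{eq:event}
\PP[\mathcal E_s]\ge\frac1{m+2}\cdot\frac1n\Big(1-\frac1n\Big)^{n-1}\ge\frac1{e(m+2)n}.
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Let $\Pi$ be a finitely supported prior on distributions over $B$, and let $\beta(j)$ be its Bayes risk with $j$ iid samples. Draw the $K=|A|^m$ rows $P_u$ independently from $\Pi$.

Given $\mathcal E_s$, the successive contexts $u_0,\dots,u_s\in A^m$ are iid uniform and independent of the rows, and $Z_n=u_s$. The only data that bear on $P_{u_s}$ are its own $N_s=\#\{r<s:u_r=u_s\}$ samples. Hence every estimator has conditional Bayes risk at least $\E\beta(N_s)$.

Realize all the $N_s$ on one iid uniform sequence $u_0,\dots,u_{T-1}$. The number of $s<T$ with $N_s=j$ equals the number of contexts that appear at least $j+1$ times. Thus
\[
\sum_{s<T}\PP[N_s=j]=K\,\PP[\mathrm{Binom}(T,1/K)\ge j+1].
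\]
The integer $KJ$ is at most $n/2^m\le n/(m+1)$, so $J\le T/K$. A binomial median is at least the integer part of the mean. The last probability is therefore at least $1/2$ for all $j<J$. By \eqref{eq:event},
\[
\Risk^\ell_{k,n,m}\ge\frac K{2e(m+2)n}\sum_{j<J}\beta(j).
\]
Now $K\ge(k/4)^m$ and $n\le2(n-m+1)\le4Jk^m$, so $K/n\ge4^{-m}/(4J)$. Taking the supremum over $\Pi$ and applying Lemma~\ref{lem:minimax} of the appendix completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}

Here $J\asymp n/k^m$ and $k/J\asymp x$.

\paragraph{Upper bounds.} Four rows were proved in Section~\ref{sec:add}. For the other two we bound $\Avg_{[k]}(J)$.

In squared Euclidean distance, the empirical distribution $\hat P_j$ has risk at most $1/j$, and the loss with no data is at most $2$. The average is $O(\log(eJ)/J)$.

For $\chi^2$, use the inequality $\E(K+1)^{-1}\le((j+1)p)^{-1}$ for $K\sim\mathrm{Binom}(j,p)$. For $j\ge k$ we take the add-one estimator, whose risk is then at most $(k-1)/(j+1)$. For $j<k$ we take the equal mixture $Q_j$ of $\hat P_j$ and the uniform distribution, with $Q_0$ uniform. Separating the letters that have been seen from those that have not gives
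\[
\E\sum_y\frac{p_y^2}{Q_j(y)}\le2k\sum_yp_y^2(1-p_y)^j+4.
\]
The sum of this over $j<k$ is at most $6k$. Hence $J\,\Avg_{[k]}(J)\lesssim k\log(e+J/k)$.

\paragraph{Lower bounds.} Let $|B|=b=\lfloor k/2\rfloor$. We need one prior that is hard at every sample size. Choose $r\ge1$ disjoint pairs of letters in $B$. Give pair $i$ the probabilities $\theta_i/r$ and $(1-\theta_i)/r$, where $\theta$ is uniform on $[0,1]^r$. We claim that any estimator $\hat\theta$ based on $j$ samples satisfies
\begin{equation}\label{eq:anti}
\PP\big[\|\theta-\hat\theta\|_1>r\rho_j\big]\ge\frac12,\qquad\rho_j=\frac1{8e\sqrt{1+j/r}}.
\end{equation}
To see this, condition on which pair each sample falls in. This information is independent of $\theta$. Let $j_i$ be the number of samples in pair $i$. For $N$ Bernoulli trials, the maximized likelihoods of all $2^N$ outcomes sum to at most $2\sqrt{N+1}$; see \cite{WST95}. An $\ell_1$ ball of radius $r\rho_j$ has volume $(2r\rho_j)^r/r!\le(2e\rho_j)^r$. Bounding each likelihood by its maximum, and using the inequality of arithmetic and geometric means,
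\[
\PP\big[\|\theta-\hat\theta\|_1\le r\rho_j\big]\le(2e\rho_j)^r\,\E\prod_i2\sqrt{j_i+1}\le\big(4e\rho_j\sqrt{1+j/r}\big)^r=2^{-r}.
\]
This proves \eqref{eq:anti}.

Given a predicted distribution $Q$, let $\hat\theta_i$ be $r$ times the mass that $Q$ puts on the first letter of pair $i$. Then $\TV(P,Q)\ge\|\theta-\hat\theta\|_1/(2r)$. With $r=\lfloor b/2\rfloor\asymp k$, we get $\TV>\rho_j/2$ with probability at least $1/2$. Averaging over $j<J$ proves the first and last rows. By \eqref{eq:div}, it also gives the lower bound $x\log(1+1/x)$ for $H^2$, $D$ and $\chi^2$. Taking $r=1$ proves the Euclidean row.

Two terms remain. For $\chi^2$, let $P$ be a point mass at a uniform letter of $B$. The risk at $j=0$ is at least $b-1$, so $\Avg_B(J)\gtrsim x$.

For KL, the term $\log(1+x)$ is dominated by the first term unless $J\le b/4$. In that case let $P$ be uniform on a random subset of $B$ of size $2J$. Suppose that $s<J$ distinct letters have been seen. The posterior mean gives each of them mass $1/(2J)$ and spreads the rest evenly over the other $b-s$ letters. The posterior risk is therefore
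\[
\frac{2J-s}{2J}\log\frac{b-s}{2J-s}\ge\frac12\log\frac b{2J}\gtrsim\log(1+x).
\]
Theorem~\ref{thm:main} now gives all the lower bounds. \qed

\section{Processes with unknown or infinite memory}\label{sec:beyond}

\subsection{Proof of Theorem~\ref{thm:adapt}}

Let $d=\lfloor n/2\rfloor$ and $T=n-d+1$. We may assume $|S|\le n/2$, since otherwise the bound is trivial. Then $S$ has depth at most $d$.

We construct a sequential forecaster that first reads $X_{1-d},\dots,X_0$ and then, in rounds $t=1,\dots,T$, issues a forecast $q_t$ of $X_t$. Let $p_t$ be the law of $X_t$ given the infinite past. We will show that
\begin{equation}\label{eq:online}
\sum_{t\le T}\E\|p_t-q_t\|_1\le12\,T\Delta(S)+C\sqrt{k|S|T}.
\end{equation}
The predictor $Q$ is the average over $t\le T$ of the rule $q_t$ applied to the last $d+t-1$ observations. By stationarity and convexity, $\E\|p_{n+1}-Q\|_1$ is at most $1/T$ times the left side of \eqref{eq:online}. By Jensen's inequality, replacing $p_{n+1}$ with $P_{X_{n+1}|X^n}$ can only decrease this error. So \eqref{eq:online} implies the theorem.

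\paragraph{Forecasts from a single tree.} Call a string $u$ of length at most $d$ \emph{active} in round $t$ if it is a suffix of the past. Group the active rounds of $u$ into consecutive blocks $r=0,1,\dots$ of sizes $2^r$. In block $0$, let $f_t^u$ be uniform. In block $r+1$, let $f^u_t$ be the empirical distribution of the symbols observed in block $r$. Write $f_t^S$ for the forecast of the active element of $S$.

Fix $(\theta_u)_{u\in S}$, and let $b_t=\|p_t-\theta_u\|_1$ for the active $u\in S$. Let $e_y$ denote the point mass at $y$. Let $\Xi_{u,r}$ be the sum of $e_{X_t}-p_t$ over the rounds $t\le T$ in block $r$ of $u$, and let $n_{u,r}$ be the number of these rounds. For a round $t$ in block $r+1$,
\[
\|f_t^u-p_t\|_1\le b_t+2^{-r}\sum_{s\in\text{block }r}b_s+2^{-r}\|\Xi_{u,r}\|_1.
\]
Each block is used at most $2^{r+1}$ times, and only after it is complete. Therefore
\[
\sum_t\|f_t^S-p_t\|_1\le2|S|+3\sum_tb_t+2\sum_{u\in S}\sum_r\|\Xi_{u,r}\|_1\ind{n_{u,r}=2^r}.
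\]
Membership of a round in a block is determined by the past. Thus $\Xi_{u,r}$ is a sum of martingale differences, and $\E\|\Xi_{u,r}\|_1^2\le k\,\E n_{u,r}$. Also $\PP[n_{u,r}=2^r]\le2^{-r}\E n_{u,r}$. By the Cauchy--Schwarz inequality, the $(u,r)$ term has mean at most $\sqrt k\,2^{-r/2}\E n_{u,r}$. Since $\sum_{u\in S}n_{u,r}\le\min\{2^r|S|,T\}$, summing over $r$ and optimizing over $\theta$ gives
\begin{equation}\label{eq:expert}
\sum_t\E\|f_t^S-p_t\|_1\le6\,T\Delta(S)+C\sqrt{k|S|T}.
\end{equation}

\paragraph{Aggregation by a weighted median.} Let $w_S$ be the probability of obtaining $S$ when, starting from the root, each node of depth less than $d$ is split with probability $1/2$. A tree has at most $2|S|$ nodes, so $w_S\ge4^{-|S|}$. For integers $0\le j\le\frac12\log_2T$, put $\eta_j=2^j/(4\sqrt T)$ and $v_j=2^{-j-1}$.

In each round, every active $u$ will receive a gain $g^u_t\in[-2,2]$. Write $g_t^S$ for the gain of the active element of $S$, and define
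\[
\Phi_t=\sum_{j,S}v_jw_S\prod_{s\le t}(1+\eta_jg_s^S),\qquad
\omega_t^u=\sum_j\sum_{S\ni u}\eta_jv_jw_S\prod_{s<t}(1+\eta_jg_s^S).
\]
Let $q_t$ minimize $\sum_{u\text{ active}}\omega_t^u\|f_t^u-q\|_1$ over distributions $q$ on $[k]$. The optimality condition for this convex problem provides vectors $\zeta_t^u\in[-1,1]^k$, depending only on the past, such that
\[
\langle\zeta_t^u,f_t^u-q_t\rangle=\|f_t^u-q_t\|_1,\qquad
\sum_{u\text{ active}}\omega_t^u\langle\zeta_t^u,e_y-q_t\rangle\le0\quad\text{for all }y.
\]
Set $g_t^u=\langle\zeta_t^u,e_{X_t}-q_t\rangle$. Then $\Phi_t-\Phi_{t-1}=\sum_u\omega_t^ug_t^u\le0$, and so $\Phi_T\le\Phi_0\le1$.

Keep a single term of $\Phi_T$, and use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. Choosing $j$ with $2^j\le\sqrt{|S|}<2^{j+1}$, we find
\begin{equation}\label{eq:gain}
\sum_tg_t^S\le\frac1{\eta_j}\log\frac1{v_jw_S}+4\eta_jT\lesssim\sqrt{|S|T}.
\end{equation}
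On the other hand, the conditional mean of $g_t^S$ given the past is
\[
\langle\zeta_t^S,p_t-q_t\rangle\ge\|f_t^S-q_t\|_1-\|f_t^S-p_t\|_1\ge\|p_t-q_t\|_1-2\|f_t^S-p_t\|_1.
\]
Combining this with \eqref{eq:expert} and \eqref{eq:gain} proves \eqref{eq:online}.

\paragraph{Computation.} Fix $j$, and let $\beta_u$ be the product of $1+\eta_jg_s^u$ over the earlier active rounds of $u$. Put $V_u=\beta_u$ at depth $d$, and $V_u=\frac12\beta_u+\frac12\prod_yV_{yu}$ at smaller depths. At the root, $V_\emptyset=\sum_Sw_S\prod_{u\in S}\beta_u$. The part of this sum with $S\ni u$ equals $\beta_u\,\partial V_\emptyset/\partial\beta_u$, which the chain rule computes along the active path. Nodes that have never been active have $V_u=1$, so at most $T(d+1)$ nodes are stored.

The median problem minimizes a separable, piecewise linear convex function over the simplex. Sorting its slopes gives $q_t$ and the multipliers $\zeta^u_t$. The total cost is polynomial in $n$ and $k$. \qed

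\subsection{Renewal processes: proof of Theorem~\ref{thm:inf}(i)}

A stationary renewal process is a binary process in which the gaps between successive ones are iid, with a law $(p_a)_{a\ge1}$ of finite mean $\mu$. Put $s_a=\sum_{a'\ge a}p_{a'}$. Let the age $Z_t$ equal $a$ if the last one at or before time $t$ is at time $t-a+1$. With $Y_t=X_{t+1}$, this is a chain with outputs in which
\[
\pi_a=s_a/\mu,\qquad\PP[Y_t=1|Z_t=a]=h_a=p_a/s_a.
\]

\paragraph{Upper bound.} At current age $a$, the empirical hazard rate $\hat h$ is the fraction of gaps of length exactly $a$ among the complete observed gaps of length at least $a$. We set $\hat h=0$ if there is no such gap or no one has been observed. By Jensen's inequality it suffices to bound $\E|\hat h-h_{Z_n}|$.

If $a>n/2$, then $\hat h=0$. These ages contribute $\sum_{a>n/2}p_a/\mu\le2/n$.

Let $a\le n/2$. Then $\hat h$ is the mean of $W^N$, where $N=N(\nu)$ and $\nu=n-a+1\ge n/2$. A return to age $a$ consists of the wait for the next one, followed by an independent time to climb from age $1$ to age $a$. The wait is shortest when the first output is $1$. Hence the size-biased output in Lemma~\ref{lem:compare}(b) equals $1$ with probability at most $h_a$. By Doob's inequality, with or without this one biased variable,
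\[
\E\max_{J\le j<2J}\Big|\frac1j\sum_{r\le j}W_r-h_a\Big|\lesssim\sqrt{h_a/J}.
\]
On each dyadic range of $N$, use the better of Lemma~\ref{lem:compare}(b) and the bound obtained by dropping the condition on $N$. This gives
\[
\E\big[\ind{Z_n=a}|\hat h-h_a|\big]\lesssim\min\Big\{\pi_a,\frac1n\Big\}h_a+\sum_{J=1,2,4,\dots}\min\Big\{\pi_a,\frac Jn\Big\}\sqrt{\frac{h_a}J}\lesssim\sqrt{\frac{\pi_ah_a}n}=\sqrt{\frac{p_a}{\mu n}}.
\]
Since $\sum_aap_a=\mu$, the Cauchy--Schwarz inequality bounds the sum over $a\le n/2$ by a constant times $(n^{-1}\sum_{a\le n}1/a)^{1/2}\lesssim\sqrt{\log n/n}$.

\paragraph{Lower bound.} Let $G=\lfloor n^{1/3}\rfloor$ and $\sigma\in\{\pm1\}^G$. For $g\le G$, set
\[
(p_{3g-2},\,p_{3g-1},\,p_{3g})=\kappa g^{-2}\,(1+\sigma_g\delta_g,\ 1-2\sigma_g\delta_g,\ 1+\sigma_g\delta_g),
\]
where $\kappa\asymp1$ is the normalizing constant. The mean $\mu\asymp\log n$ and the tails $s_{3g-2}$ do not depend on $\sigma$ or on the $\delta_g$. Take $\delta_g=cg\sqrt{\mu/n}$ for a small constant $c$. Then $\delta_g\le1/4$ for large $n$, and flipping $\sigma_g$ changes the gap law by $O(c^2\mu/n)$ in KL divergence.

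Condition on $Z_n=a=3g-2$. The data are then a function of the preceding iid gaps, read backwards until their total reaches $n$. By Wald's identity, the expected number of gaps read is at most $(n+3G)/\mu$. Thus flipping $\sigma_g$ changes the conditional law of $X^n$ by $O(c^2)$ in KL divergence, and by at most $1/2$ in total variation if $c$ is small. The same flip changes the target $h_a$ by $2\kappa\delta_g/(g^2s_a)$.

For uniformly random $\sigma$, Le Cam's two-point bound shows that every estimator has risk on $\{Z_n=a\}$ at least of order
\[
\pi_a\frac{\delta_g}{g^2s_a}\asymp\frac1{g\sqrt{n\mu}}.
\]
The sum over $g\le G$ is of order $\log n/\sqrt{n\mu}\asymp\sqrt{\log n/n}$. \qed

\subsection{Hidden states: proof of Theorem~\ref{thm:inf}(ii)}

We hide a weak correlation at one of about $\log n$ time scales, and show that a good predictor would reveal the scale. Let $G$ be the largest integer with $100^G\le n^{1/100}$, and let $\epsilon=c\sqrt{\log G/n}$ for a small constant $c$. For $j\le G$ put
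\[
\tau_j=100^j,\qquad\rho_j=1-1/\tau_j,\qquad\delta_j^2=\epsilon/\sqrt{\tau_j}.
\]
Under $\PP_j$, the hidden chain $V_t\in\{\pm1\}$ is stationary with $\E[V_{t+1}|V_t]=\rho_jV_t$. The observations $X_t\in\{\pm1\}$ are conditionally independent with $\E[X_t|V_t]=\delta_jV_t$. Under $\PP_0$, the $X_t$ are independent fair signs. All three steps below concern a trajectory of length $2n$.

\paragraph{The filter is nearly linear.} Drop the index $j$. The conditional mean of $X_t$ given $X^{t-1}$ is $\delta b_t$, where
\[
b_1=0,\qquad b_{t+1}=\rho\,\frac{b_t+\delta X_t}{1+\delta b_tX_t}.
\]
This recursion gives $|b_{t+1}|\le\rho(|b_t|+\delta)$, so $|b_t|\le\delta\tau$. Replacing the denominator by $1$ therefore changes each step by at most $4\delta^3\tau^2$. On every trajectory,
\begin{equation}\label{eq:lin}
\Big|\delta b_{t+1}-\sum_{s=1}^ta_j(s)X_{t+1-s}\Big|\le4\delta^4\tau^3=o(\epsilon),\qquad a_j(s)=\epsilon\tau_j^{-1/2}\rho_j^s.
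\end{equation}
Correlations between distinct observations are at most $\delta^2$. Hence the sum in \eqref{eq:lin} has second moment at most $\delta^4(\tau+\delta^2\tau^2)\le2\epsilon^2$. By the chain rule,
\begin{equation}\label{eq:kl}
D(\PP_j\|\PP_0)\le\sum_{t\le2n}\E_j(\delta b_t)^2\lesssim n\epsilon^2=c^2\log G.
\end{equation}

\paragraph{The scales are separated.} Regard $a_j$ as a vector in $\mathbb R^n$. Summing geometric series gives $\|a_j\|_2^2\ge0.4\epsilon^2$, and $\langle a_j,a_{j'}\rangle\le0.1\epsilon^2$ for $j\ne j'$. For $t\in[n]$, define $g_{j,t}=\sum_{s=1}^na_j(s)X_{n+t-s}$. Khintchine's inequality, with constant $1/\sqrt2$, gives $\E_0|g_{j,t}-g_{j',t}|\ge\epsilon/2$.

Changing one observation changes $n^{-1}\sum_t|g_{j,t}-g_{j',t}|$ by at most $4\epsilon\sqrt{\tau_G}/n$. By McDiarmid's inequality, the event
\[
\mathcal E=\Big\{\frac1n\sum_t|g_{j,t}-g_{j',t}|\ge\frac\epsilon4\ \text{ for all }j\ne j'\Big\}
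\]
satisfies $\PP_0[\mathcal E^c]\le G^2e^{-n/(256\tau_G)}$. Data processing and \eqref{eq:kl} then give
\[
\PP_j[\mathcal E^c]\le\frac{D(\PP_j\|\PP_0)+\log2}{\log(1/\PP_0[\mathcal E^c])}=o(1).
\]

\paragraph{A good predictor identifies the scale.} Suppose that some estimator of $\E[X_{n+1}|X^n]$ has mean absolute error at most $\epsilon/100$ under every $\PP_j$, $1\le j\le G$. Let $q_t$ be its value on the window $X_t,\dots,X_{n+t-1}$. By stationarity, \eqref{eq:lin} and Markov's inequality, for large $n$ we have
\[
\PP_j\Big[\frac1n\sum_t|q_t-g_{j,t}|<\frac\epsilon8\Big]\ge\frac78.
\]
On this event and $\mathcal E$, the index minimizing $\sum_t|q_t-g_{j',t}|$ over $j'$ is $j$. So $j$ can be identified with probability at least $3/4$.

By Fano's inequality and \eqref{eq:kl}, the average probability of identifying $j$ is at most $O(c^2)+\log2/\log G$. This is a contradiction for small $c$ and large $n$. The minimax total variation risk is therefore at least $\epsilon/200\asymp\sqrt{\log\log n/n}$. \qed

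\section{Discussion and open problems}\label{sec:disc}

\paragraph{Hidden Markov models.} For models of fixed size, the total variation risk lies between $\sqrt{\log\log n/n}$ and $\sqrt{\log n/n}$. The upper bound follows from \cite{HJiW24} and Pinsker's inequality. We have not closed this gap. Lemma~\ref{lem:compare} does not help directly, because the predictor cannot see when a hidden state recurs.

\paragraph{Small alphabets and growing order.} All our upper bounds hold for $k\ge2$, with constants that do not depend on $m$. The lower bound in Theorem~\ref{thm:main} needs $k\ge4$, uses chains that need not be reversible, and has a constant that decays with $m$. For $m=1$ and $k=3$, the KL lower bound of \cite{HJW23} shows that additive smoothing is still optimal. For $m=1$ and $k=2$, the KL risk is smaller than the iid average \cite{FOPS16}, so this case needs a different formula.

\paragraph{Coupled rows.} Theorem~\ref{thm:main} treats the rows of $M$ as unrelated. In low-rank or other structured models, visits to one context carry information about the others. It would be interesting to find the iid benchmark that governs such models under a general loss.

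\appendix
\section{Bayes representation of the iid benchmark}

\begin{lemma}\label{lem:minimax}
$\Avg^\ell_B(J)=\sup_\Pi J^{-1}\sum_{j<J}\beta_\Pi(j)$, where $\Pi$ ranges over finitely supported priors on distributions over $B$, and $\beta_\Pi(j)$ is the Bayes risk with $j$ samples.
\end{lemma}

\begin{proof}
Call the right side $v$. Clearly $\Avg_B^\ell(J)\ge v$, so assume $v<\infty$. A sequence of randomized estimators assigns a probability measure on the decision space to each of finitely many data strings. These sequences form a convex set that is compact in the weak topology.

For the truncated loss $\min\{\ell,L\}$, the average risk under a prior is finite, affine and lower semicontinuous in the estimators, and affine in the prior. By the minimax theorem \cite[Theorem 2]{Fan53}, some sequence has truncated average risk at most $v$ for every $P$. The sets of such sequences are closed and decrease with $L$, so they have a common element. By monotone convergence, this element has average risk at most $v$ under $\ell$.
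\end{proof}

\end{document}
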